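\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z[1]{\mathbb{Z}_{#1}}
\newcommand\Cx{\mathbb{C}^\times}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fg{\mathfrak{g}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cores}{cor}
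\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{Nm}
\newcommand\BrAut{\operatorname{Aut}^{\mathrm{br}}}

\title[Gauging simple current auto-equivalences]{Gauging simple current auto-equivalences and the symmetries of Chern--Simons categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a symmetry of a modular tensor category can still be gauged after composing it with a simple current involution. The two obstructions are governed by the transfer and the Evens norm in group cohomology. With this we solve the gauging problem for the standard symmetries of the Chern--Simons categories of all compact connected simple Lie groups, at all levels. These symmetries can always be gauged, except in two explicit infinite families. In those families there is a braided auto-equivalence of order two which underlies no action of $\Z{2}$. For all the groups $SU(N)/\Z{m}$ we solve the problem for the entire group of braided auto-equivalences, including the exceptional ones.
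\end{abstract}

\maketitle

\section{Introduction}

One of the main reasons to look for symmetries of a modular tensor category $\cC$ is that they may be gauged, which produces new modular tensor categories \cite{BBCW,CGPW}. Knowing the group $\BrAut(\cC)$ of braided auto-equivalences is not enough for this. By Etingof, Nikshych and Ostrik \cite{ENO}, a homomorphism $G\to\BrAut(\cC)$ can be gauged only if a class $O_3\in H^3(G,\Inv(\cC))$ vanishes, so that it lifts to an action, and a class $O_4\in H^4(G,\Cx)$ vanishes for one of the lifts. Both classes depend on the full categorical structure, and they have been determined for few families. They vanish for permutation actions \cite{GJ} and for orthogonal groups acting on pointed categories over $\mathbb{F}_p$ with $p$ odd \cite{EG}. Examples where the first obstruction is non-zero have been found among finite gauge theories \cite{FV} and among time reversal symmetries \cite{BCH}.

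The basic non-pointed examples of modular tensor categories are the Chern--Simons categories. Their gaugings include the Chern--Simons theories of disconnected groups, and are needed to account for the known modular data of small rank \cite{Atlas}. Edie-Michell constructed auto-equivalences from invertible objects in \cite{EM1}. Using these \textit{simple current auto-equivalences}, he went on to compute $\BrAut(\cC)$ for the simply connected groups of types $A$, $B$, $C$ and $G$ \cite{EM2}, and for all the groups $SU(N)/\Z{m}$ \cite{EM3}. In this paper we ask which of these symmetries can be gauged. The difficulty is that a simple current auto-equivalence need not come from a symmetry of the Lie group, so there is no evident reason for it to act coherently with the symmetries that do.

Our first result deals with this difficulty in an arbitrary modular tensor category. Let $H$ be a group of invertible objects of $\cC$, written additively, and let $q(h)$ be the eigenvalue of the braiding $\sigma_{h,h}$. Suppose that $q=\mu^2$ for a non-degenerate quadratic form $\mu\colon H\to\Cx$, with bicharacter $\beta(h,h')=\mu(h+h')/\mu(h)\mu(h')$. Each simple object $X$ has a degree $|X|\in H$, defined by $\sigma_{X,h}\sigma_{h,X}=\beta(|X|,h)$, and there is a braided simple current involution
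\[ \cF_\mu(X)=|X|^*\otimes X .\]
All the braided auto-equivalences of \cite{EM1} have this form. If a group $G$ acts on $\cC$ preserving $H$ and $\mu$, then its action on the objects of $H$ differs from a strict action by a class $w\in H^2(G,H)$; see Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:general}
Let $\alpha$ be a gaugeable action of a finite group $G$ on $\cC$ which preserves $H$ and $\mu$, and let $w\in H^2(G,H)$ be its class. Let $\chi\colon G\to\Z{2}$ be a surjection with kernel $G_0$. Then $\rho(g)=\cF_\mu^{\chi(g)}\circ\alpha_g$ is a homomorphism $G\to\BrAut(\cC)$. Write
\[ \cores\colon H^2(G_0,H)\to H^2(G,H),\qquad \Nm_\beta\colon H^2(G_0,H)\to H^4(G,\Cx)\]
for the transfer, and for the Evens norm followed by $\beta$.
\begin{enumerate}
\item If $w=\cores(u)$, then $\rho$ lifts to an action with $O_4=\pm\Nm_\beta(u)$.
\item Suppose that the order of $H$ is coprime to its index in $\Inv(\cC)$. Then $\rho$ lifts to an action if and only if $w$ is a transfer. It can be gauged if and only if there is a class $u$ with
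\[ \cores(u)=w\qquad\text{and}\qquad \Nm_\beta(u)=0 .\]
\end{enumerate}
\end{theorem}

When $H$ is generated by a fermion, cochain formulas for these obstructions appear in the physics of fermionic phases \cite{WG,ABK,BB}. Our proof writes $\cC$ as a condensation of $\cC\boxtimes\cZ(\Vect_H)$, in such a way that $\cF_\mu$ becomes electric-magnetic duality on the second factor. This is suggested by Davydov and Nikshych's description of Picard groups in terms of Drinfeld centres \cite{DN}.

Now let $\fg$ be a simple Lie algebra, and let $\cC(\fg,k)$ be its modular tensor category at level $k$. The centre $A$ of the simply connected group $\widetilde K$ labels invertible objects of $\cC(\fg,k)$. For each subgroup $Z\subseteq A$ on which $q$ is trivial we have the category of local modules $\cC(\fg,k,Z)$. This is the \textit{Chern--Simons category} of $\widetilde K/Z$ at level $k$. It has three standard kinds of symmetries: Dynkin diagram automorphisms, the action of the dual group $\widehat Z$, and the braided simple current auto-equivalences coming from $A$. In \eqref{eq:sym} we assemble them into a finite group $\Sym(\fg,k,Z)$. Let $v_2$ denote the $2$-adic valuation.

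\begin{theorem}\label{thm:CS}
The homomorphism $\Sym(\fg,k,Z)\to\BrAut(\cC(\fg,k,Z))$ can be gauged, except exactly in the following cases:
\begin{enumerate}
\item[(a)] $\widetilde K/Z=SU(N)/\Z{m}$, with $1\le v_2(m)=v_2(k)-1<v_2(N)$;
\item[(b)] $\widetilde K/Z=SO(2n)$, with $n\ge4$, with $k\ge4$ even, and with $nk\equiv4\pmod 8$.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)} there is a braided auto-equivalence of order two which does not lift to an action of $\Z{2}$.
\end{theorem}

In the two anomalous families, Proposition~\ref{prop:anom} says exactly which homomorphisms $G\to\Sym(\fg,k,Z)$ can be gauged. Where the classifications of \cite{EM2,EM3} are available, we can replace the standard symmetries by all symmetries.

\begin{theorem}\label{thm:full}
Let $\cC$ be the Chern--Simons category of $SU(N)/\Z{m}$, $Spin(2r+1)$ or $Sp(2r)$, at any level. Unless we are in case \textup{(a)}, the entire group $\BrAut(\cC)$ can be gauged, and hence so can every homomorphism from a finite group to $\BrAut(\cC)$. In case \textup{(a)} we have $\BrAut(\cC)=\Sym(\fg,k,Z)$, and the homomorphisms which can be gauged are those of Proposition~\ref{prop:anom}.
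\end{theorem}

We do not classify auto-equivalences here. For the remaining groups our results therefore concern the standard symmetries only.

We prove Theorems~\ref{thm:general} and~\ref{thm:CS} in Section~\ref{sec:main}. In Section~\ref{sec:ex} we go through the families of Theorem~\ref{thm:full}, and then describe the smallest anomalous example.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$, and refer to \cite{DGNO} for braided fusion categories and (de-)equivariantisation. We write $\cC^0_R$ for the category of local modules over a connected \'etale algebra $R$.

An \textit{action} $\alpha$ of $G$ on a braided fusion category consists of braided auto-equivalences $\alpha_g$ and associative monoidal isomorphisms $\alpha_g\alpha_{g'}\to\alpha_{gg'}$, which we call \textit{compositors}. Let $M$ be the group of monoidal automorphisms of the identity functor. Given only a homomorphism $\rho$ from $G$ to $\BrAut$, the failure of an arbitrary choice of compositors to be associative is a class $O_3(\rho)\in H^3(G,M)$. When it vanishes, the actions lifting $\rho$ form a torsor over $H^2(G,M)$. We write $t\cdot\alpha$ for the action obtained by multiplying the compositors by a cocycle $t$. For a modular category $\cC$, the double braiding identifies $M$ with the group $\Inv(\cC)$ of invertible objects.

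An action on a modular category is \textit{gaugeable} if it comes from a $G$-crossed braided extension. By \cite{ENO} this happens if and only if a class $O_4(\alpha)\in H^4(G,\Cx)$ vanishes. This class is the pull-back of a universal class on the classifying space of the categorical group of braided auto-equivalences. A homomorphism \textit{can be gauged} if it has a gaugeable lift. Cohomology classes are detected on Sylow subgroups, and $H^4(G,\Cx)=0$ for cyclic $G$. Hence every action of a group with cyclic Sylow subgroups is gaugeable.

The following properties are standard; for the last compare \cite{BJLP}.

\begin{lemma}\label{lem:O4}
\begin{enumerate}
\item For diagonal actions on Deligne products, $O_4(\alpha\boxtimes\alpha')=O_4(\alpha)+O_4(\alpha')$.
\item A $G$-graded extension of a fusion category $\cD$ induces a gaugeable action of $G$ on $\cZ(\cD)$. In particular, an action of $G$ on $\cD$ induces a gaugeable action on $\cZ(\cD)$.
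\item If $\cM$ is non-degenerate and contains $\Rep(G)$, then the canonical action of $G$ on $\cM^0_{\operatorname{Fun}(G)}$ is gaugeable.
\item If $R\in\cC$ is a connected \'etale algebra which is equivariant for $\alpha$, then the induced action on $\cC^0_R$ has obstruction $O_4(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from the definition in \cite{ENO}. Part (2) is in \cite{GNN}, and part (3) is in \cite[Section 4.4]{DGNO}.

For (4), first suppose that $\alpha$ is gaugeable, and let $\cM\supseteq\cC^G$ be a gauging. Then $R$ is a connected \'etale algebra in $\cM$. The non-degenerate category $\cM^0_R$ contains $\Rep(G)$, with centraliser $(\cC^0_R)^G$. So the induced action is gaugeable by (3). In general, the diagonal action on $\cC\boxtimes\cC^{\mathrm{rev}}=\cZ(\cC)$ is gaugeable by (2). Hence so is the action on $\cC^0_R\boxtimes\cC^{\mathrm{rev}}$, and the claim follows from (1).
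\end{proof}

We write $\cC(A,q)$ for the pointed braided category of a quadratic form $q$ on $A$. Its group of braided auto-equivalences is $O(A,q)$, and in this case $M=\widehat A$. If $q(a)=\beta(a,a)$ for a bicharacter $\beta$, then $\cC(A,q)$ is the category $\Vect_A^\beta$, which has trivial associator and braiding $\beta$. A group of automorphisms of $A$ preserving $\beta$ has a \textit{strict action} on $\Vect_A^\beta$, in which all structure maps are identities.

In the setting of Theorem~\ref{thm:general}, the objects of $H$ generate $\Vect_H^\beta$. The restriction of $\alpha$ to this subcategory is the strict action multiplied by a cocycle $\beta(w(g,g'),-)$. This defines the class $w\in H^2(G,H)$.

Suppose that $A$ is cyclic of order $n$ with generator $J$. Then $\cC(A,q)$ is the category of finitely generated modules over the group algebra of $n\mathbb{Z}$, in $\mathbb{Z}$-graded vector spaces with braiding $q(J)^{xy}$. The strict action of $-1$ on $\mathbb{Z}$ gives an action of $\Z{2}$ on $\cC(A,q)$, which we call the \textit{standard inversion}. It restricts to the standard inversion on each subgroup. When $q(J)^n=1$ it is the strict action.

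\begin{lemma}\label{lem:pointed}
Let $(P,q)$ be non-degenerate, and suppose each Sylow subgroup of $P$ is cyclic or $\Z{2}^2$. Then the entire group $O(P,q)$ can be gauged on $\cC(P,q)$.
\end{lemma}
\begin{proof}
By taking Deligne products we may assume that $P$ is a $p$-group. If $P$ is cyclic then $O(P,q)$ is generated by $-1$, which lifts to an action. If $P=\Z{2}^2$ then $O(P,q)\subseteq S_3$, and $P$ is a free module over $\mathbb{F}_2[S]$ for a Sylow $2$-subgroup $S$. Thus $H^3(O(P,q),P)=0$. In both cases the Sylow subgroups of $O(P,q)$ are cyclic.
\end{proof}

Finally we recall the norm of Evens \cite{Ev}. Let $Y_0\to Y$ be a connected double cover with deck transformation $s$. Let $H$ be a local system on $Y$ with an invariant symmetric bicharacter $\beta$. For $u\in H^2(Y_0,H)$, the class $u\times u$ has a canonical extension to the homotopy quotient $(Y_0\times Y_0)_{h\Z{2}}$. We pull it back to $Y$ along $y\mapsto(y,sy)$ and apply $\beta$, to obtain $\Nm_\beta(u)\in H^4(Y,\Cx)$. This class is natural in $Y$ and is killed by the order of $H$. It satisfies
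\[ \Nm_\beta(0)=0,\qquad \Nm_\beta(-u)=\Nm_\beta(u),\qquad \res\Nm_\beta(u)=\beta(u\cup s^*u).\]
Let $E=H\oplus H$, with the summands exchanged by the monodromy of the cover. By Shapiro's lemma, restricting to $Y_0$ and projecting to the first summand gives an isomorphism $H^2(Y,E)\cong H^2(Y_0,H)$. Under this isomorphism the sum map $E\to H$ induces the transfer. Note in particular that restriction is injective on the cohomology of an induced module.

\section{Main Results}\label{sec:main}

We first describe the braided simple current auto-equivalences, and realise them by condensation. We then compute their obstructions, and apply the result to the Chern--Simons categories.
\vspace{1em}

Let $\cC$ be modular, and let $B$ be a group of invertible objects. The double braiding with $B$ gives a faithful grading of $\cC$ by $\widehat B$. Given a homomorphism $f\colon\widehat B\to B$, a \textit{simple current functor} for $f$ sends an object $X$ of degree $\phi$ to $f(\phi)\otimes X$. Its monoidal structure maps are obtained by braiding $f(\phi')$ past $X$, and then applying a chosen isomorphism $f(\phi)\otimes f(\phi')\to f(\phi\phi')$. For cyclic $B$ these are the functors of \cite{EM1} and \cite[Lemma 2.4]{EM2}. The equation in the next lemma goes back to \cite{KS}.

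\begin{lemma}\label{lem:unique}
If a simple current functor for $f$ is braided, then
\begin{equation}\label{eq:f}
q(f(\phi))\,\phi(f(\phi))=1\qquad\text{for all }\phi\in\widehat B.
\end{equation}
Any two braided simple current functors for $f$ are monoidally isomorphic.
\end{lemma}
\begin{proof}
As in \cite{EM1}, equation \eqref{eq:f} is the braiding axiom for two objects of degree $\phi$. The structure maps of two simple current functors for $f$ differ by a $2$-cocycle on $\widehat B$ with values in $\Cx$. If both functors are braided then this cocycle is symmetric, and so it is a coboundary.
\end{proof}

We write $\cF_f$ for the braided functor, when there is one. Equation \eqref{eq:f} splits over the Sylow subgroups of $B$. If $q$ is non-degenerate on $B$ then $\cC(B,q)$ is a Deligne factor of $\cC$, and the functors $\cF_f$ are the elements of $O(B,q)$ acting on that factor. We will need the degenerate cases listed in the next lemma. We call $(B,q)$ \textit{critical} if $B$ is a non-trivial cyclic $2$-group, and the value of $q$ on a generator has order $|B|$.

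\begin{lemma}\label{lem:solutions}
Suppose that $(B,q)$ is a degenerate cyclic $p$-group, or that $B=\Z{2}^2$ and $q$ is a homomorphism. Then \eqref{eq:f} has non-zero solutions only in the following cases.
\begin{enumerate}
\item $(B,q)$ is critical. There is one, belonging to $\cF_\mu$ for a square root $\mu$ of $q$.
\item $B=\Z{2}^2$ and $q=1$. There is one, belonging to $\cF_\mu$ where $\mu=-1$ on all non-zero elements.
\item $B=\Z{2}^2$ and $q\neq1$. There are three, belonging to the involutions of the two fermions in $B$ and to their product.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=\langle J\rangle$ be cyclic and degenerate, and let $\phi$ generate $\widehat B$. Then $q(J)=\phi(J)^s$ for an integer $s$. For $f(\phi)=aJ$, equation \eqref{eq:f} says that $|B|$ divides $a(1+sa)$. The two factors are coprime, so a non-zero solution has $sa\equiv-1$ modulo $|B|$. Thus $s$ is a unit, and degeneracy forces $p=2$.

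If $B=\Z{2}^2$, write $f$ as a matrix over $\mathbb{F}_2$. For $q=1$, equation \eqref{eq:f} says that the matrix is alternating. For $q\neq1$, it says that the matrix is diagonal in the basis of fermions.
\end{proof}

\subsection*{The condensation}

Fix $H$, $\mu$ and $\beta$ as in Theorem~\ref{thm:general}. Put $E=H\oplus H$, and let $\cE$ be $\Vect_E$ with trivial associator and braiding
\[ \sigma_{(x,y),(x',y')}=\beta(y,x')^{-1}.\]
This is the Drinfeld centre of $\Vect_H$. There is an exact sequence
\begin{equation}\label{eq:ses}
0\to H\xrightarrow{\ \iota\ }E\xrightarrow{\ \lambda\ }H\to0,\qquad \iota(h)=(-h,h),\quad\lambda(x,y)=x+y.
\end{equation}
The double braiding of $e\in E$ with $(h,h)$ is $\beta(\lambda e,h)^{-1}$, and that of $\iota(h)$ with $(0,y)$ is $\beta(y,h)$.

The objects $h\boxtimes(h,h)$ span a subcategory of $\cC\boxtimes\cE$ with trivial associator and trivial braiding. Let $R=\bigoplus_h h\boxtimes(h,h)$ be its group algebra. For homogeneous $X$ the object $X\boxtimes(0,|X|)$ centralises $R$. We therefore have a braided functor
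\[ \Phi\colon\cC\to(\cC\boxtimes\cE)^0_R,\qquad \Phi(X)=\big(X\boxtimes(0,|X|)\big)\otimes R .\]
It is fully faithful, and both sides have the same Frobenius--Perron dimension, so it is an equivalence. Note that $\Phi(h)\cong(\mathbf 1\boxtimes\iota(h))\otimes R$ for $h\in H$.

Let $\pi$ be an isometry of $E$ which fixes the diagonal pointwise. Then $\pi(0,y)=(0,y)+\iota(f(y))$ for a homomorphism $f\colon H\to H$. We identify the source of $f$ with $\widehat H$ using $\beta$.

\begin{lemma}\label{lem:induced}
Let $U$ be a braided auto-equivalence of $\cC$ which acts on $H$ by an automorphism $g$ preserving $\beta$. Let $V$ be a braided auto-equivalence of $\cE$ which acts on $E$ by $\pi\circ(g\oplus g)$. For any algebra isomorphism $(U\boxtimes V)(R)\cong R$, the induced auto-equivalence of $\cC\simeq(\cC\boxtimes\cE)^0_R$ is isomorphic to $\cF_f\circ U$.
\end{lemma}
\begin{proof}
The induced functor sends the free module on $W$ to the free module on $(U\boxtimes V)(W)$, monoidally in $W$. If $V$ is the strict functor $g\oplus g$, then it sends $\Phi(X)$ to $\Phi(UX)$. We may therefore assume that $U=\Id$.

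In this case, for $|X|=y$, the image of $\Phi(X)$ is
\[ \big(X\boxtimes\pi(0,y)\big)\otimes R\;\cong\;L_y\otimes_R\Phi(X),\qquad L_y=\big(\mathbf 1\boxtimes\iota f(y)\big)\otimes R\cong\Phi(f(y)).\]
Its monoidal structure maps are induced by morphisms of the form $\id_{X\otimes Y}\boxtimes\,j$, where $j$ depends only on $|X|$ and $|Y|$. The same is true of the morphism which braids $L_{|Y|}$ past $\Phi(X)$. Hence the induced functor is a simple current functor for $f$, and it is braided by construction.
\end{proof}

For the flip $\pi(x,y)=(y,x)$ we get $f(y)=-y$. In particular this constructs $\cF_\mu$.

Let $\alpha$ be an action of $G$ on $\cC$ which preserves $H$ and $\beta$. We call an action $\zeta$ of $G$ on $\cE$ \textit{adapted} to $\alpha$ if $\zeta_g(h,h)=(gh,gh)$, and the restriction of $\zeta$ to the diagonal subcategory is isomorphic to the strict action. Then $\zeta_g$ acts on $E$ by $\pi_g\circ(g\oplus g)$, where $\pi_g$ fixes the diagonal. Let $f_g$ be the corresponding homomorphism.

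\begin{prop}\label{prop:reduction}
Let $\zeta$ be adapted to $\alpha$, and fix a cocycle $w$ representing the class of $\alpha$.
\begin{enumerate}
\item The map $\rho(g)=\cF_{f_g}\circ\alpha_g$ is a homomorphism. The class $O_3(\rho)$ is, up to sign, the image in $H^3(G,\Inv(\cC))$ of $\delta[w]$, where $\delta$ is the connecting map of \eqref{eq:ses}.
\item Each cocycle $\tau\in Z^2(G,E)$ with $\lambda\tau=w$ gives a lift $\alpha_\tau$ of $\rho$, and
\[ O_4(\alpha_\tau)=O_4(\alpha)+O_4(\tau\cdot\zeta).\]
Moreover $\alpha_{\tau+\iota t}=t\cdot\alpha_\tau$ for every cocycle $t$ with values in $H$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $U_g=\alpha_g\boxtimes\zeta_g$. We have identified the restrictions of $\alpha_g$ and $\zeta_g$ with strict functors, and this gives algebra isomorphisms $r_g\colon U_g(R)\to R$. By Lemma~\ref{lem:induced}, the pair $(U_g,r_g)$ induces $\rho(g)$. A monoidal isomorphism $\kappa\colon U_gU_{g'}\to U_{gg'}$ descends to the induced functors provided that
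\begin{equation}\label{eq:descend}
r_{gg'}\circ\kappa_R=r_g\circ U_g(r_{g'}).
\end{equation}

Let $\tau\in C^2(G,E)$ be a cochain, and let $\kappa$ be the compositor of $\alpha\boxtimes\zeta$ multiplied by the double braiding with $\tau(g,g')$. On the summand $h\boxtimes(h,h)$ of the target, the two sides of \eqref{eq:descend} differ by
\[ \beta(w(g,g'),h)\,\beta(\lambda\tau(g,g'),h)^{-1}.\]
Thus every cochain $\tau$ with $\lambda\tau=w$ gives compositors for $\rho$. They fail to be associative by the double braiding with $d\tau$, which takes values in $\iota(H)$. The double braiding with $\iota(h)$ acts on $\Phi(X)$ by $\beta(|X|,h)$, which is the double braiding of $h$ with $X$ in $\cC$. This proves (1), and also the last claim of (2).

If $\tau$ is a cocycle, then \eqref{eq:descend} says that $R$ is an equivariant algebra for the action $\alpha\boxtimes(\tau\cdot\zeta)$. The formula for $O_4$ follows from parts (1) and (4) of Lemma~\ref{lem:O4}.
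\end{proof}

We now construct adapted actions. Let $s$ be the functor $(x,y)\mapsto(y,x)$ on $\cE$, with monoidal structure map $\beta(y,x')$ on the pair $(x,y),(x',y')$. It is braided. The scalars $\gamma(x,y)=\beta(x,y)^{-1}$ form a monoidal isomorphism $s^2\to\Id$, and they are invariant under the flip. Hence they define an action of $\Z{2}$. All of this data commutes with the strict diagonal action of $O=O(H,\mu)$, so we get an action $\zeta^\mu$ of $\Z{2}\times O$ on $\cE$. Using two copies of $\cE$ and the strict exchange of the factors, we also get an action $\zeta^{\mathrm{wr}}$ of $\Z{2}\wr\Z{2}$ on $\cE\boxtimes\cE$.

\begin{lemma}\label{lem:TY}
The actions $\zeta^\mu$ and $\zeta^{\mathrm{wr}}$ are gaugeable, and their restrictions to the diagonal subcategories are isomorphic to strict actions.
\end{lemma}
\begin{proof}
On the diagonal, $s$ is the identity functor with structure map $\beta(h,h')$. Thus $\mu^{-1}$ is a monoidal isomorphism $s\to\Id$. Its square is $\gamma(h,h)$, and it is invariant under $O$. This proves the second claim for both actions.

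Let $\cT$ be a Tambara--Yamagami category for $H$ and $\beta^{\pm1}$. By \cite[Section 4]{GNN}, we can choose the sign so that $\cT$ induces the flip on $\cZ(\Vect_H)=\cE$. The group $O$ acts strictly on $\cT$, so $\cT\rtimes O$ is a $(\Z{2}\times O)$-graded extension of $\Vect_H$. By Lemma~\ref{lem:O4}(2) it gives a gaugeable action on $\cE$. This action permutes the objects as $\zeta^\mu$ does, and it agrees with $\zeta^\mu$ on $O$. As the module $E$ is induced from $O$, restriction to $O$ is injective on $H^2(\Z{2}\times O,E)$. So the two actions are isomorphic.

For $\zeta^{\mathrm{wr}}$ we argue in the same way, using the extension $(\cT\boxtimes\cT)\rtimes\Z{2}$ and the subgroup $\Z{2}\times\Z{2}$, from which $E\oplus E$ is induced.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $G\to\Z{2}\times O$ be a homomorphism whose first component is onto, with kernel $G_0$. Let $\zeta$ be the pull-back of $\zeta^\mu$. If $\tau\in H^2(G,E)$ corresponds to $u\in H^2(G_0,H)$, then $O_4(\tau\cdot\zeta)=\pm\Nm_\beta(u)$. The sign depends only on conventions.
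\end{lemma}
\begin{proof}
The classifying space of the categorical group of braided auto-equivalences of $\cE$ is fibred over $B\BrAut(\cE)$, with fibre $K(E,2)$. Let $Y$ be its pull-back to $B(\Z{2}\times O)$, and let $Y_0$ be the double cover lying over $BO$. The action $\zeta^\mu$ is a section of $Y$. It determines a tautological class in $H^2(Y,E)$ which vanishes on the section. Write $(u_1,u_2)$ for the restriction of this class to $Y_0$, and let $\kappa\in H^4(Y,\Cx)$ be the universal obstruction. The action $\tau\cdot\zeta$ is a map $BG\to Y$ under which the tautological class pulls back to $\tau$. So it is enough to show that $\kappa=\pm\Nm_\beta(u_1)$.

A cochain formula for the obstruction of $t\cdot\zeta'$, where $\zeta'$ is gaugeable, is given in \cite{CGPW}, extending \cite[Section 8]{ENO}. It is a product of associators, structure maps of $\zeta'$, and one braiding. For a strict action on $\cE$ only the braiding remains, and it gives the cup square of $t$ with respect to $\sigma$. The formula does not use that the group is finite, so by \cite{KT} it holds on $Y_0$. That is, $\kappa|_{Y_0}=\pm\beta(u_1\cup u_2)$.

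Consequently $\epsilon=\kappa\mp\Nm_\beta(u_1)$ vanishes on $Y_0$. By Lemma~\ref{lem:TY} it also vanishes on the section. The groups $H^j(K(E,2),\Cx)$ for $j=0,1,2,3$ are $\Cx,0,\widehat E,0$. As $\epsilon$ vanishes on the fibre, the Serre spectral sequence assigns to it an element of
\[ E^{2,2}_\infty\subseteq H^2(\Z{2}\times O,\widehat E).\]
This element restricts to zero on $O$. The module $\widehat E$ is induced from $O$, so the element is zero. Hence $\epsilon$ is pulled back from the base. As it vanishes on the section, $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\zeta$ be the pull-back of $\zeta^\mu$ along the map given by $\chi$ and the action of $G$ on $H$. It is adapted to $\alpha$ by Lemma~\ref{lem:TY}, and Proposition~\ref{prop:reduction} produces the homomorphism $\rho$. The class $w$ equals $\cores(u)$ exactly when it equals $\lambda\tau$, where $\tau$ corresponds to $u$. As $\lambda$ is onto, we may then arrange that $\lambda\tau=w$ as cocycles. Part (1) now follows from Proposition~\ref{prop:reduction} and Lemma~\ref{lem:norm}.

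For (2), write $\Inv(\cC)=H\oplus H'$ with summands of coprime orders. Then $O_3(\rho)=0$ if and only if $\delta[w]=0$, that is, if and only if $w$ is a transfer. In this case every lift has the form $t'\cdot\alpha_\tau$, where $t'\in H^2(G,H')$. Suppose such a lift is gaugeable. If a prime $p$ divides the order of $H$, then $t'$ vanishes on a Sylow $p$-subgroup of $G$, and hence so does $\Nm_\beta(u)$. As $\Nm_\beta(u)$ is killed by the order of $H$, it is zero.
\end{proof}

\begin{rmk}
For $G=\Z{2}$ and trivial $\alpha$, the proof shows that $\cF_\mu$ alone can always be gauged, and that a gauging is $(\cC\boxtimes\cZ(\cT))^0_R$. An obstruction can only come from the interaction of $\cF_\mu$ with other symmetries.
\end{rmk}

\subsection*{Chern--Simons categories}

We realise $\cC(\fg,k)$ by tilting modules of the quantum group, with the spherical structure in which all dimensions are positive. The centre $A$ and its quadratic form are as follows, where $\mathbf e(x)=e^{2\pi ix}$. The centre is trivial in the other types.
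\[
\begin{array}{c|c|c}
\fg & A & q\\ \hline
A_{N-1} & \Z{N} & q(J)=\mathbf e\big(k(N-1)/2N\big)\\
B_r,\ C_r,\ E_7 & \Z{2} & q(J)=\mathbf e(k/2),\ \mathbf e(rk/4),\ \mathbf e(3k/4)\\
D_n & \Z{4}\ (n\text{ odd}),\ \Z{2}^2\ (n\text{ even}) & q(J_v)=\mathbf e(k/2),\quad q(J_s)=q(J_c)=\mathbf e(nk/8)\\
E_6 & \Z{3} & q(J)=\mathbf e(2k/3)
\end{array}
\]
We write $A^\perp$ for the radical of the associated bicharacter, and a subscript $(p)$ for a Sylow subgroup. If $A=\Z{2}^2$, then $A^\perp$ is $0$ for odd $k$ and is $A$ for even $k$.

Fix $Z\subseteq A$ with $q|_Z=1$, and put $Z'=Z\cap A^\perp$. For each $p$ the subgroups $Z_{(p)}$ and $A^\perp_{(p)}$ are nested. Let $P'$ be the sum of the non-degenerate Sylow subgroups of $A/Z'$. Then $Z/Z'\subseteq P'$, and so
\begin{equation}\label{eq:factor}
\cC(\fg,k,Z')=\cC(P',q)\boxtimes\cC',\qquad \cC(\fg,k,Z)=\cC(P,q)\boxtimes\cC'
\end{equation}
for the same modular category $\cC'$. Here $P$ is a subquotient of $P'$. The degenerate Sylow subgroups of $A/Z'$ lie in $\cC'$, and have the form $A_{(p)}/Z_{(p)}$.

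Suppose that the Sylow $2$-subgroup of $A/Z'$ is as in one of the cases (1), (2), (3) of Lemma~\ref{lem:solutions}. Then we denote it by $H$, and we put $\Pi=\Z{2}$, $\Z{2}$, $\Z{2}^2$ respectively. Otherwise we put $\Pi=1$.

Let $\Omega$ be the group of Dynkin diagram automorphisms which preserve $Z'$. It acts on $\cC(\fg,k)$ through the Hopf algebra automorphisms which permute the Chevalley generators. We need to know how it acts on the invertible objects.

\begin{lemma}\label{lem:charge}
Suppose that $\Omega\neq1$. Let $B$ be a Sylow subgroup of $A$ which is degenerate or of odd order. If $B$ is cyclic, then $\Omega$ acts on $\cC(B,q)$ by the standard inversion. If $B=\Z{2}^2$, then $\Omega$ acts strictly on $\Vect_B^\beta$, for any $\Omega$-invariant bicharacter $\beta$ with $\beta(b,b)=q(b)$.
\end{lemma}
\begin{proof}
If $B$ has odd order or $B=\Z{2}^2$, then $H^2(\Omega,\widehat B)=0$ and there is nothing to prove. Otherwise $\fg$ has type $A_{N-1}$ or $D_n$ with $n$ odd, the level $k$ is even, and $\Omega$ is generated by $c=-w_0$. We show that $c$ acts on all of $\cC(A,q)$ by the standard inversion.

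The actions of $\Z{2}$ by inversion on $\cC(A,q)$ form a torsor over the group of characters $t$ with $t^2=1$. For such an action, consider the following operator on the line $\Hom(J\otimes c(J),\mathbf 1)$, where $J$ generates $A$. We apply $c$, use the compositor to identify $c^2(J)$ with $J$, and rotate using the spherical structure. Multiplying the action by $t$ multiplies the resulting scalar $\nu$ by $t(J)$. Hence $\nu$ determines the action. For the standard inversion $\nu=1$.

Now let $J$ have highest weight $\Lambda$. For the diagram automorphism, the line consists of the $c$-twisted invariant bilinear forms on the Weyl module. The operator exchanges the two arguments and inserts the pivotal element. It is an involution, and it is defined over the ring of Laurent polynomials in the quantum parameter. So $\nu$ may be computed in the classical representation, where it is the symmetry type of the form. The form is invariant under a principal $\mathfrak{sl}_2$ fixed by $c$. It is non-degenerate on the $\mathfrak{sl}_2$-summand through the highest weight vector, because that summand has multiplicity one. Thus $\nu=(-1)^{\langle\Lambda,2\rho^\vee\rangle}$, where $2\rho^\vee$ is the sum of the positive coroots. As $\Lambda$ is $k$ times a fundamental weight and $k$ is even, $\nu=1$.
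\end{proof}

It follows that $\Omega$ acts strictly on $\Vect_{Z'}$, so that
\[ (\Vect_{Z'})^\Omega=\Rep(D),\qquad D=\widehat{Z'}\rtimes\Omega .\]
The action of $\Omega$ on $\cC(\fg,k)$ is gaugeable, as $\Omega$ has cyclic Sylow subgroups. A gauging contains $\Rep(D)$. By Lemma~\ref{lem:O4}(3) we obtain a gaugeable action of $D$ on $\cC(\fg,k,Z')$. This action preserves both factors in \eqref{eq:factor}.

We can now define the group of standard symmetries:
\begin{equation}\label{eq:sym}
\Sym(\fg,k,Z)=O(P,q)\times(\Pi\rtimes D).
\end{equation}
The first factor acts on $\cC(P,q)$, and the second acts on $\cC'$ as in Proposition~\ref{prop:reduction}(1). The product $\Pi\rtimes D$ is direct except in case (3), where it is $\Z{2}\wr\Z{2}$. The image of $\Sym(\fg,k,Z)$ contains the action of $\widehat Z$ and the diagram automorphisms which preserve $Z$. By Lemmas~\ref{lem:unique} and~\ref{lem:solutions}, it also contains every braided simple current auto-equivalence of the group of invertible objects $Z^\perp/Z$.

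\begin{lemma}\label{lem:D}
The action of $D$ on $\cC'$ is gaugeable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:O4}(1) it is enough to show that the action on $\cC(P',q)$ is gaugeable. The odd Sylow subgroups of $D$ are cyclic, so we may restrict to a Sylow $2$-subgroup $S$.

The odd part of $P'$ is cyclic, and $S$ acts on it through $\pm1$. As the orders are coprime, this homomorphism has only one lift to an action. That lift is pulled back from $\Z{2}$, so it is gaugeable.

It remains to treat $P'_{(2)}$, and we may assume that $P'_{(2)}\neq0$ and that $S$ is not cyclic. Then $A_{(2)}=\langle J\rangle$ is cyclic of order $2^n$, the group $Z'_{(2)}=A^\perp_{(2)}$ has order $2^j$ with $0<j<n$, and $\Omega=\Z{2}$. The value $q(J)$ has order $2^{n-j+1}$. Choose $\xi$ with $\xi^{4^j}=q(J)$. Then $\xi^{x^2}$ is a non-degenerate quadratic form on $L=\Z{2^{n+j}}$. It restricts to $(A_{(2)},q)$ on $2^jL$, and $2^jL$ is the orthogonal complement of $Z'_{(2)}=2^nL$.

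By Lemma~\ref{lem:charge}, the standard inversion on the pointed modular category of $L$ extends the action of $\Omega$ on $\cC(A_{(2)},q)$. We gauge it, and apply Lemma~\ref{lem:O4}(3) to the subcategory $\Rep(S)=(\Vect_{Z'_{(2)}})^\Omega$. The centraliser of this subcategory is $\cC(A_{(2)},q)^\Omega$. Hence the gaugeable action that we obtain is the given action of $S$ on $\cC(P'_{(2)},q)$.
\end{proof}

\begin{lemma}\label{lem:free}
If $\Pi=1$ or $Z$ has odd order, then $\Sym(\fg,k,Z)\to\BrAut(\cC(\fg,k,Z))$ can be gauged.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pointed} we only have to consider $\Pi\rtimes D$ acting on $\cC'$. If $\Pi=1$ this is Lemma~\ref{lem:D}. Otherwise $H=A_{(2)}$, and $\Omega$ has odd index in $D$. By Lemma~\ref{lem:charge} the class $w\in H^2(D,H)$ vanishes on $\Omega$, and so $w=0$.

We apply Proposition~\ref{prop:reduction} to $G=\Pi\rtimes D$, with $\alpha$ pulled back from $D$ and with $\tau=0$. In cases (1) and (2) of Lemma~\ref{lem:solutions} the group $D$ preserves $\mu$, and we take $\zeta$ to be pulled back from $\zeta^\mu$. In case (3) the group $D=\Z{2}$ exchanges the two fermions, and we take $\zeta=\zeta^{\mathrm{wr}}$. Both terms in the formula for $O_4$ vanish, by Lemmas~\ref{lem:D} and~\ref{lem:TY}.
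\end{proof}

To show that the remaining cases are obstructed, we must exclude further invertible objects.

\begin{lemma}\label{lem:inv}
Suppose that $\fg=\mathfrak{sl}_N$ with $N+k\neq6$, or that $\fg=\mathfrak{so}_{2n}$ with $n\geq4$ and $k\ge3$. Then the group of invertible objects of $\cC(\fg,k,Z)$ is $Z^\perp/Z$.
\end{lemma}
\begin{proof}
The claim is clear if $k=1$ or $Z=0$, so we exclude these cases. Suppose there is a further invertible object. Then the equivariantisation of the pointed subcategory is a non-pointed integral subcategory of $\cC(\fg,k)$. By Sawin's classification \cite{Sa}, for these $\fg$ and $k$ every non-pointed fusion subcategory contains the adjoint subcategory. So the vector representation $V$ has $\dim(V)^2\in\mathbb{Z}$.

Put $\ell=k+h^\vee$ and $[x]_a=\sin(\pi ax/\ell)/\sin(\pi a/\ell)$. Then $\dim(V)$ is $[N]_1$ or $1+[2n-1]_1$. For $2\le x\le\ell-2$ and $2\le a\le\ell-2$ we have $|[x]_a|<[x]_1$. By Galois invariance, $\pm1$ must therefore be the only units modulo $\ell$, which gives $\ell\in\{4,6\}$. The case $\ell=6$ is excluded by hypothesis. If $\ell=4$ then $N=k=2$, and so $Z=0$.
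\end{proof}

Suppose now that $\Pi\neq1$ and that $Z$ has even order. Then $H=A_{(2)}/Z_{(2)}$ is critical, and $4$ divides $|A|$. In type $A_{N-1}$ we have $|H|=2^{v_2(N)-v_2(m)}$, and being critical means that this number is greater than $1$ and equal to $2^{v_2(N)+1-v_2(k)}$. This is case (a) of Theorem~\ref{thm:CS}. In type $D_n$ we must have $Z=\langle J_v\rangle$ and $q(J_s)=-1$. This is case (b), together with the case where $k=2$ and $n\equiv2\pmod4$.

In all these cases $\Sym(\fg,k,Z)=O(P,q)\times\Z{2}\times D$. Let $w_0\in H^2(D,H)$ be the pull-back of the class of the extension
\begin{equation}\label{eq:ext}
1\to\widehat H\to\widehat{A_{(2)}}\rtimes\Omega\to\widehat{Z_{(2)}}\rtimes\Omega\to1,
\end{equation}
where we identify $\widehat H$ with $H$ using $\beta$. The middle group is dihedral.

\begin{prop}\label{prop:anom}
In cases \textup{(a)} and \textup{(b)}, let $G$ be finite and let $\rho\colon G\to\Sym(\fg,k,Z)$ have components $\chi\colon G\to\Z{2}$ and $\rho_D\colon G\to D$. If $\chi$ is trivial then $\rho$ can be gauged. Otherwise $\rho$ lifts to an action if and only if $\rho_D^*w_0=\cores(u)$ for some $u\in H^2(\ker\chi,H)$. It can be gauged if and only if $u$ can be chosen with $\Nm_\beta(u)=0$.
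\end{prop}
\begin{proof}
By Lemmas~\ref{lem:pointed} and~\ref{lem:D}, the group $O(P,q)\times D$ has a gaugeable action. It acts on $H$ through $\pm1$, so it preserves $\mu$. By Lemma~\ref{lem:inv}, $H$ is the Sylow $2$-subgroup of the group of invertible objects. By Theorem~\ref{thm:general} it is therefore enough to show that this action has class $\pm w_0$.

We pull $\beta$ back to $A_{(2)}$. By Lemma~\ref{lem:charge}, $\Omega$ acts strictly on $\Vect^\beta_{A_{(2)}}$. The equivariantisation is thus the category of representations of the middle group of \eqref{eq:ext}. De-equivariantising by the quotient group gives $\Rep(\widehat H)=\Vect_H^\beta$. The quotient acts on it by conjugation with a chosen section, and the compositors are given by the extension cocycle, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
By Lemma~\ref{lem:free} and the discussion above, we only have to consider cases (a) and (b), and $SO(2n)$ at level $2$. In the last case, the conformal embedding of $\mathfrak{so}_{2n}$ in $\mathfrak{sl}_{2n}$ identifies $\cC(\fg,2,Z)$ with the pointed category $\cC(\mathfrak{sl}_{2n},1)$. So Lemma~\ref{lem:pointed} applies.

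In cases (a) and (b) there is an involution $d\in D$ over which \eqref{eq:ext} does not split. If $A$ is cyclic, we take the involution in $\widehat{Z_{(2)}}$. If $A=\Z{2}^2$, we take the image of an element of order four. Consider the homomorphism from $\Z{2}$ which sends the generator to $\cF_\mu\circ d$. Here $\ker\chi$ is trivial, so every transfer is zero, while $\rho_D^*w_0\neq0$. By Proposition~\ref{prop:anom} there is no lift to an action.
\end{proof}

\section{Examples}\label{sec:ex}

The first three parts of this section prove Theorem~\ref{thm:full}.

\subsection*{$SU(N)/\Z{m}$ at level $k$}

Let $\cC=\cC(\mathfrak{sl}_N,k,\Z{m})$. If $k=1$, or if $N+k=6$ and $m>1$, then $\cC$ is pointed and Lemma~\ref{lem:pointed} applies. So we assume otherwise, and then $\Inv(\cC)=Z^\perp/Z$.

We use the following results of Edie-Michell \cite[Theorem 1.4 and Section 3]{EM3}. Suppose that $(N,k,m)$ is not one of
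\begin{equation}\label{eq:eight}
(2,16,2),\ (16,2,2),\ (16,2,4),\ (5,5,5),\ (4,8,4),\ (8,4,4),\ (3,9,3),\ (9,3,3).
\end{equation}
Then $\BrAut(\cC)$ is generated by charge conjugation, the action of $\widehat Z$, and simple current auto-equivalences. If moreover $N,k\ge3$, then it is the product of $\Z{2}^{p+t}$ with a dihedral group of order $2\gcd(m,k)$. In our notation, the exponent $p+t$ of \cite{EM3} is the number of Sylow subgroups of $Z^\perp/Z$ which are critical, or are non-degenerate of order greater than two.

Thus, outside of \eqref{eq:eight}, the group $\Sym(\mathfrak{sl}_N,k,\Z{m})$ maps onto $\BrAut(\cC)$. We have $|Z'|=\gcd(m,k)$. For $N,k\ge3$ the two groups therefore have the same order, and the map is an isomorphism. This includes all of case (a). If $N=2$ or $k=2$ then $\Sym(\mathfrak{sl}_N,k,\Z{m})$ is an elementary abelian $2$-group, so the surjection splits. In either case Theorem~\ref{thm:full} follows from Theorem~\ref{thm:CS} and Proposition~\ref{prop:anom}.

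\subsection*{The eight exceptional categories}

In each of the cases \eqref{eq:eight} we have $A^\perp\subseteq Z$. Hence $\cC'$ has no non-trivial invertible objects, and $\BrAut(\cC)=O(P,q)\times\BrAut(\cC')$. The group $\BrAut(\cC')$ has a unique lift to an action, and we must show that $O_4=0$. By \cite[Theorem 1.4]{EM3} this group is $S_3$ in the first three cases, $A_5$ in the fourth, and $S_4$ in the last four.

The groups $H^4(S_3,\Cx)$ and $H^4(A_5,\Cx)$ vanish. The group $H^4(S_4,\Cx)$ does not, so here we have to examine a Sylow $2$-subgroup.

For $(4,8,4)$ and $(8,4,4)$ the group $D$ is dihedral of order $8$. The weights $2\Lambda_1+2\Lambda_2+2\Lambda_3$ and $\Lambda_2+\Lambda_4+\Lambda_6$, respectively, are fixed by $Z$ and centralise $Z$. Each splits into four simple local modules, which $\widehat Z$ permutes freely. Thus the centre of $D$ acts non-trivially, and $D$ embeds in $S_4$ as a Sylow $2$-subgroup. Now $O_4=0$ by Lemma~\ref{lem:D}.

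The categories $\cC'$ for $(3,9,3)$ and $(9,3,3)$ are braid reverses of each other, by level-rank duality \cite{OS}. So it is enough to consider $(3,9,3)$, where $\cC=\cC'$. By Gannon's classification \cite{Ga} (see also \cite{EMG}), up to isomorphism $\cC(\mathfrak{sl}_3,9)$ has exactly one connected \'etale algebra which properly contains $\operatorname{Fun}(\Z{3})$. It comes from the conformal embedding in $\mathfrak{e}_6$, and it consists of the $Z$-orbits of $0$ and $4\Lambda_1+4\Lambda_2$.

The embeddings of $\operatorname{Fun}(\Z{3})$ in this algebra form a torsor over $\widehat Z$. So the non-trivial connected \'etale algebras of $\cC$ form a single $\widehat Z$-orbit, and their number is odd. A Sylow $2$-subgroup $S$ of $S_4$ therefore fixes the isomorphism class of one of them, say $R_1=\mathbf 1\oplus X$. As the simple object $X$ is not invertible, the component $X\otimes X\to X$ of the multiplication is non-zero. Hence $R_1$ has no non-trivial automorphisms, and so it is an $S$-equivariant algebra.

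The local modules of $R_1$ form the pointed category $\cC(\mathfrak{e}_6,1)$, with group $\Z{3}$. Every action of a $2$-group on this category is pulled back from $\Z{2}$, and so is gaugeable. By Lemma~\ref{lem:O4}(4) the class $O_4$ vanishes on $S$, and hence on $S_4$.

\subsection*{$Spin(2r+1)$ and $Sp(2r)$ at level $k$}

Except for $\mathfrak{so}_{2r+1}$ at level $2$, the group $\BrAut(\cC)$ has order at most two and consists of simple current auto-equivalences \cite[Theorem 1.1]{EM2}. So Theorem~\ref{thm:CS} applies.

For $\cC(\mathfrak{so}_n,2)$ with $n$ odd, the same theorem says that $\BrAut(\cC)$ has order $2^{\omega-1}$, where $\omega$ is the number of primes dividing $n$. This category is a gauging of $-1$ on the pointed category $\cC(\mathfrak{sl}_n,1)$, whose orthogonal group is $G=\{\pm1\}^\omega$. By Lemma~\ref{lem:pointed} there is a $G$-crossed extension of $\cC(\mathfrak{sl}_n,1)$.

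As $n$ is odd, two crossed extensions for the subgroup $\langle-1\rangle$ differ only by a class in $H^3(\langle-1\rangle,\Cx)$. This subgroup is a direct factor of $G$. So after twisting by a class in $H^3(G,\Cx)$, we may assume that gauging $\langle-1\rangle$ gives $\cC(\mathfrak{so}_n,2)$. Lemma~\ref{lem:O4}(3) then gives a gaugeable action of $G/\langle-1\rangle$ on $\cC(\mathfrak{so}_n,2)$. This group permutes the two-dimensional objects $a\oplus a^*$ faithfully, so it is all of $\BrAut(\cC)$. This completes the proof of Theorem~\ref{thm:full}.

\subsection*{$SU(4)/\Z{2}$ at level $4$}

We finish with the smallest member of the anomalous families. Here $H=\Z{2}$ is generated by a fermion, and $\BrAut(\cC)=\Z{2}^3$. The generators are the simple current involution $\cF$, the dual symmetry $d$, and charge conjugation $c$. Let $z,x,y$ be the dual basis of $H^1(\Z{2}^3,\Z{2})$. The extension \eqref{eq:ext} is the dihedral group of order $8$, in which $d$ lifts to an element of order four. So $w_0=x^2+xy$. The connecting map of \eqref{eq:ses} is multiplication by $z$, and Proposition~\ref{prop:reduction} gives
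\[ O_3=z\,x\,(x+y).\]
Thus each of the subgroups $\langle d,c\rangle$, $\langle\cF,c\rangle$ and $\langle\cF,dc\rangle$ can be gauged. Together they contain six of the seven involutions. The seventh, $\cF\circ d$, does not lift to an action at all.

For a fermion, Theorem~\ref{thm:general} can be compared with known formulas. The class $w$ is a transfer exactly when $\chi\cup w=0$, which is the condition found in \cite{WG}. If $w=0$ then $u=\res(v)$ for some $v\in H^2(G,\Z{2})$. Steenrod's formula gives $v^2+\operatorname{Sq}^1(\chi v)$ for the norm of $u$. The second term vanishes with coefficients in $\Cx$, and we recover the Gu--Wen obstruction $(-1)^{v\cup v}$.

\end{document}
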